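# How far can a fast man stay from infinitely many lions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Holm, Rotenberg and Wulff-Nilsen proved that a man of speed $1+\varepsilon$ can escape countably many unit-speed lions in the plane. Their safety distance from the $n$th lion is $2^{-\Omega(n^2)}$. We make it polynomial in $1/n$ for every $\varepsilon>0$, and show that polynomial decay is necessary. Against $n$ lions the optimal distance is $n^{-\alpha+o(1)}$, where $\varepsilon^{-1/10}\lesssim\alpha\lesssim\varepsilon^{-1/2}$ for small $\varepsilon$, and $\alpha\to1$ as the speed tends to infinity. We also improve the lower bound for catching a robber of large speed on a grid, and show that densely placed lions have a winning strategy too.

## 1. Introduction

A man of maximum speed $v=1+\varepsilon>1$ and finitely or countably many lions of maximum speed $1$ move in the Euclidean plane, along Lipschitz paths $m$ and $l_i$. As in [1, 3], a *strategy* assigns paths to the opponent's paths so that the response on $[0,t]$ depends only on the opponent's play on $[0,t]$.

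Let $s_v(n)$ be the supremum of all $r$ such that, whenever $n$ lions start at distance at least $1$ from the man, he has a strategy keeping them at distance at least $r$ forever. It is nonincreasing in $n$ and nondecreasing in $v$.

### Previous results

Chernous'ko [4] proved that a fast man escapes finitely many lions; see [7] for a recent result in that line. Abrahamsen, Holm, Rotenberg and Wulff-Nilsen [1] proved that he escapes countably many. Their construction gives each lion its own length scale, and its safety distance from lion $n$ is $2^{-\Omega(n^2)}$. For small $\varepsilon$, I know of no earlier lower bound on $s_{1+\varepsilon}(n)$ better than exponentially small.

More is known for a discrete relative. Let $f_R(N)$ be the number of cops needed to catch a robber of speed $R$ on the $N\times N$ grid. For large $R$, Balister, Bollobás, Narayanan and Shaw [2] proved $f_R(N)\ge\exp(\Omega(\log N/\log\log N))$ and conjectured $f_R(N)=N^{1-o(1)}$. Gillott [5], working with king's moves, proved $N^{0.03}\lesssim f_2(N)\lesssim N^{0.999}$. His robber runs at full speed in one coordinate while dodging in the other, which a Euclidean man with a small advantage cannot do.

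### New results

Below, $c$ and $C$ are positive absolute constants.

**Theorem 1.** For each $\varepsilon\in(0,1]$ there are $A\le C\varepsilon^{-1/2}$ and $c_\varepsilon>0$ with the following property. Let lion $i$ start at distance $d_i>0$ from the man, and let $a_i>0$ satisfy $\sum_i a_i\le1$. Let $\delta>0$, and let $\gamma$ be a prescribed $1$-Lipschitz path from the man's starting point. Then a man of speed $1+\varepsilon$ has a strategy such that, for all $i$ and $t\ge0$,
$$|m(t)-l_i(t)|\ge c_\varepsilon\,a_i^{A}\min(d_i,\delta)\qquad\text{and}\qquad|m(t)-\gamma(t)|\le\delta .$$

Taking $a_i=1/(2i^2)$ gives the theorem of [1] with polynomial safety distances. The next theorem shows that polynomial decay cannot be avoided, and that $A$ must grow like a power of $1/\varepsilon$.

**Theorem 2.** For every $v>1$ there is $\alpha(v)\in[1,\infty)$ such that $s_v(n)=n^{-\alpha(v)+o(1)}$ as $n\to\infty$. Moreover:

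- **(a)** $c\,\varepsilon^{-1/10}\le\alpha(1+\varepsilon)\le C\varepsilon^{-1/2}$ for $0<\varepsilon\le1$;
- **(b)** $\alpha(v)\le1+C/\log v$ for $v\ge2$.

**Corollary 3.** For each $R\ge2$ and all large $N$, we have $f_R(N)\ge N^{1-C/\log R}$, with either ordinary or king's-move adjacency.

The authors of [1] leave open whether infinitely many lions can also have a winning strategy. They can.

**Proposition 4.** If the lions' starting points are dense, then, using the axiom of choice, the lions also have a winning strategy.

I do not determine the correct power of $\varepsilon$ in Theorem 2(a), and Corollary 3 does not settle the conjecture of [2] for a fixed $R$.

The idea of keeping few pursuers nearby at every scale comes from [2]. Passing to a uniform limit of strategies comes from [1]. Recursive teams and phantom players appear in [5]. The key to Theorem 1 is that the man holds speed in reserve in proportion to the weight of nearby lions, so that one reserve serves all scales.

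Throughout, $B(x,r)$ is a closed disc. Other notation is local to its section unless stated otherwise.

## 2. Proof of Theorem 1

Put
$$\eta=\varepsilon/8,\quad v_0=1+6\eta,\quad N_0=\lceil7/\eta\rceil,\quad N=\lceil2N_0e^{\pi/\sqrt\varepsilon}\rceil,\quad L=\lceil17N/\eta\rceil .$$
Give the lions positive weights $w_i$ of total at most $1$. Write $w(G)$ for the weight of a set of lions, and $\mu_t(B)$ for the weight of the lions in $B$ at time $t$. The man starts at $m_0$.

A **$(\tau,M)$-plan** is a rule producing a path $P$ from $m_0$ such that, for every $t\in\{0,\tau,2\tau,\dots\}$:

- the velocity on $[t,t+\tau]$ is constant and is determined by the lions' paths up to time $t$;
- the *load* $\lambda_P(t)=\mu_t(B(P(t),11\tau))/M$ is at most $1$;
- the speed on $[t,t+\tau]$ lies in $I(\lambda_P(t))$, where
$$I(\lambda)=[v_0-(2-\lambda)\eta,\ v_0+(2-\lambda)\eta].$$

All these speeds lie in $I(0)=[1+4\eta,1+\varepsilon]$, and the speed $v_0$ is always allowed.

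The basic manoeuvre is a straight dash followed by the classical logarithmic spiral around an expanding disc.

**Lemma 5.** For any unit vectors $u,e$ there are points $x_0,\dots,x_{N'}$, with $N_0<N'\le N$ and consecutive distances $v_0$, such that:

- $x_n=nv_0u$ for $n\le N_0$;
- $|x_n|\ge n+42$ for $n\ge N_0$;
- $x_{N'}$ is a positive multiple of $e$.

*Proof.* Let $r_n=n+6\eta N_0\ge n+42$, so that $|x_{N_0}|=r_{N_0}$. From there, step from radius $r_n$ to radius $r_{n+1}$, turning towards $e$. A step of length $v_0$ turns through an angle $\varphi_n$ with
$$\varepsilon\le v_0^2-1=4r_nr_{n+1}\sin^2(\varphi_n/2)\le r_{n+1}^2\varphi_n^2 .$$
Since $r_{N_0+1}\le2N_0$, we get $\sum_{n=N_0}^{N-1}\varphi_n\ge\sqrt\varepsilon\log(N/(2N_0))\ge\pi$.

So there is a first $n<N$ at which the remaining angle is at most $\varphi_n$. Then $r_{n+1}e$ is within $v_0$ of $x_n$. Finish at a point $re$ with $r\ge r_{n+1}$ at distance exactly $v_0$ from $x_n$. ∎

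**Lemma 6.** Let $P$ be a $(\tau,M)$-plan, and suppose $\mu_0(B(m_0,\tau))\le M/2$. Then there is a $(\tau/L,7M/8)$-plan $Q$ with $|Q(t)-P(t)|\le3\tau$ for all $t$.

*Proof.* Put $\sigma=\tau/L$. Let $G_j$ be the set of lions in $B(P(j\tau),8\tau)$ at time $j\tau$, and let $g_j=w(G_j)/M$. Relative speeds between the man and a lion are at most $3$, so
$$g_j\le\min\{\lambda_P(j\tau),\lambda_P((j+1)\tau)\}\le1.\tag{1}$$
We construct $Q$ while proving by induction that
$$|Q(j\tau)-P(j\tau)|\le\eta\tau\lambda_P(j\tau).\tag{2}$$
This is trivial for $j=0$. Once proved for all $j$, it gives $|Q-P|\le3\tau$.

Assume (2) for $j$. Since $Q$ will have speed at most $2$, we have:

$(*)$ A lion within $\tau$ of $Q(t)$ at a time $t$ with $|t-j\tau|\le2\tau$ belongs to $G_j$.

The vector $V=(P((j+1)\tau)-Q(j\tau))/\tau$ is known at time $j\tau$. By (2), $|V|\in I(0)$. Put $e=V/|V|$.

Call a multiple $t$ of $\sigma$ *crowded* if $\mu_t(B(Q(t),20\sigma))>M/2$. At an uncrowded time, $\lambda_Q(t)\le4/7$. Time $0$ is uncrowded. At each multiple $t\in[j\tau,(j+1)\tau)$ of $\sigma$ at which no manoeuvre is in progress, the man acts as follows.

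- If $t$ is uncrowded, he takes an *ordinary step*. It has duration $\sigma$ and direction $e$, and its speed is the point of $I(\lambda_Q(t))$ nearest to $|V|$.
- If $t$ is crowded, he performs the *manoeuvre* $Q(t+n\sigma)=Q(t)+\sigma x_n$ of Lemma 5, with $u$ chosen below. It may run into the next interval, but it ends before $(j+2)\tau$.

*Manoeuvres are safe.* We check inductively that loads are at most $1$ during a manoeuvre and that it ends at an uncrowded time.

Suppose one starts at $t$. Since earlier manoeuvres ended at uncrowded times, the preceding step was ordinary. So $t-\sigma$ was uncrowded, and $\mu_t(B(Q(t),17\sigma))\le M/2$.

Every lion outside this disc satisfies $(Q(t)-l_i(t))\cdot u>12\sigma$ for one of the four coordinate directions $u$. Choose $u$ so that the set $H$ of such lions in $G_j$ is heaviest. Then
$$w(G_j\setminus H)\le\tfrac34M+\tfrac14\cdot\tfrac M2=\tfrac78M .$$
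During the dash, $(Q-l_i)\cdot u$ increases, so $H$ contributes nothing to the load. By $(*)$, the load is at most $1$ for $n\le N_0$.

Let $Z$ be the set of lions in $B(Q(t),20\sigma)$ at time $t$. Then $Z\subseteq G_j$ and $w(Z)>M/2$. At time $t+n\sigma$ these lions are within $(n+20)\sigma$ of $Q(t)$. For $n\ge N_0$ the man is at least $(n+42)\sigma$ from $Q(t)$. By $(*)$, the weight within $20\sigma$ of him is then at most $w(G_j\setminus Z)<M/2$. So these times are uncrowded, as required.

After the manoeuvre, and until time $(j+1)\tau$, ordinary steps lead radially away from $Q(t)$ at speed at least $1$. The last argument therefore continues to apply. Hence *at most one manoeuvre starts in $[j\tau,(j+1)\tau)$*.

*The man keeps up with $P$.* The interval $[j\tau,(j+1)\tau]$ thus consists of parts of at most two manoeuvres and at most two runs of ordinary steps. We bound the sum, over its steps, of the distance between the velocity and $V$.

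An ordinary step contributes at most $\eta\lambda_Q(t)$. In a run, $(Q-l_i)\cdot e$ grows by at least $4\eta\sigma$ per step. So each lion is counted in at most $1+22/(4\eta)$ loads of the run. By $(*)$, ordinary steps contribute at most
$$2\eta\Bigl(1+\frac{22}{4\eta}\Bigr)\frac87\,g_j\le13g_j .$$

There are at most $2N$ manoeuvre steps, and each contributes at most $4$. If there are any, then $(*)$, applied at the start of that manoeuvre, gives $g_j>1/2$. So they contribute at most $16Ng_j$.

Since $Q(j\tau)+\tau V=P((j+1)\tau)$, we conclude that
$$|Q((j+1)\tau)-P((j+1)\tau)|\le(16N+13)\sigma g_j\le\eta\tau g_j .$$
By (1), this proves (2) for $j+1$. ∎

*Proof of Theorem 1.* Let $A=\log L/\log(8/7)=O(\varepsilon^{-1/2})$. Put $\tau_k=\delta L^{-k}/7$ and $M_k=(7/8)^k$, so that $\tau_k=\tau_0M_k^A$. Take
$$w_i=\tfrac12a_i\min(1,d_i/\tau_0)^{1/A}.$$
Then $\mu_0(B(m_0,\tau_k))\le M_k/2$ for every $k$.

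Join $\gamma(2j\tau_0)$ to $\gamma((2j+2)\tau_0)$ by two segments of length $v_0\tau_0$, for each $j$. This gives a $(\tau_0,1)$-plan $P_0$ with $|P_0-\gamma|\le3\tau_0$. Lemma 6 now gives $(\tau_k,M_k)$-plans $P_k$. They converge uniformly to a path $m$ with $|m-P_k|\le4\tau_k$.

The limit is $(1+\varepsilon)$-Lipschitz and depends only on the past, so it defines a strategy. Also $|m-\gamma|\le7\tau_0=\delta$.

Given $i$, let $k\ge1$ be least with $M_k<w_i$. Loads are at most $1$, so $|P_k-l_i|>11\tau_k$ at multiples of $\tau_k$. Hence $|P_k-l_i|\ge8\tau_k$ at all times, and
$$|m-l_i|\ge4\tau_k\ge\frac4L\tau_0w_i^A\ge\frac{2^{2-A}}{7L}\,a_i^A\min(d_i,\delta).\qquad∎$$

Taking $a_i=1/n$ and $\delta=1$ gives
$$s_{1+\varepsilon}(n)\ge c_\varepsilon n^{-A}.\tag{3}$$

## 3. The exponent exists

Fix $v$ and write $s=s_v$. An **$(n,q)$-trap** is a list of $n$ starting points for lions with the following property. For every starting point of the man in $B(0,1)$ and every strategy of his, some choice of lion paths brings a lion within distance $q$ of him.

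**Lemma 7.** We have $s(k)\le\pi/k$. If an $(n,q)$-trap exists with $n\ge2$ and $0<q<1$, then
$$\liminf_{k\to\infty}\frac{\log(1/s(k))}{\log k}\ge\frac{\log(1/q)}{\log n}.$$

*Proof.* Space $k$ lions equally on a circle of radius $r$ about the man, and let them walk to its centre. At some time he is on the shrinking circle, and so within $\pi r/k$ of a lion. Taking $r=1$ proves the first claim.

If $X$ is an $(n,q)$-trap and $X'$ is an $(n',q')$-trap, then $X+qX'$ is an $(nn',qq')$-trap. Indeed, move each copy of $qX'$ rigidly, treating its origin as one lion of $X$. When the man is within $q$ of such an origin, use that copy against the continuation of his strategy.

Iterating gives $(n^j,q^j)$-traps, all contained in one disc $B(0,\rho)$. In the circle construction, take $r=\rho+1$ and $k_0=\lceil\pi r\rceil$ lions, and replace each lion by a rigid copy of the $j$th trap. This gives $s(k_0n^j)\le q^j$. Monotonicity of $s$ finishes the proof. ∎

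**Lemma 8.** Let $\kappa=1/(200(1+v))$. For $n\ge13$ there is a $(3n,2s(n)/\kappa)$-trap.

*Proof.* Put $r=2s(n)$. By (3) and Lemma 7, $0<r<1/2$. Choose lion starting points $p_1,\dots,p_n$ with $|p_i|\ge1$ against which a man starting at $0$ cannot keep distance $r$.

Place three real lions at the vertices of an equilateral triangle with centre $p_i$ and circumradius $10\kappa$. Let the man start at $x\in B(0,\kappa)$, and imagine a virtual lion $z_i$ starting at $p_i+x$.

The three real lions chase $z_i$ by classical parallel pursuit. A lion whose initial unit direction to $z_i$ is $e$ uses the velocity $z_i'+\beta e$, with $\beta\ge0$ as large as its speed allows. Once it meets $z_i$, it stays with it.

Here $\beta\ge\max(1-|z_i'|,-2z_i'\cdot e)$. One of the three directions satisfies $-z_i'\cdot e\ge|z_i'|/4$, and that lion has $\beta\ge1/3$. The three distances initially sum to at most $33\kappa$. So a real lion has met $z_i$ by time $99\kappa$.

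Until that time, all virtual lions are more than $1/2$ from the man. A strategy keeping the real lions farther than $r$ would therefore give a strategy keeping the virtual lions farther than $r$, which is impossible. Rescale by $1/\kappa$. ∎

For all large $n$, Lemmas 7 and 8 give
$$\liminf_{k\to\infty}\frac{\log(1/s(k))}{\log k}\ge\frac{\log(\kappa/(2s(n)))}{\log(3n)}.$$
Taking the upper limit in $n$ shows that $\alpha(v)=\lim\log(1/s(n))/\log n$ exists. Lemma 7 gives $\alpha(v)\ge1$. Finiteness and the upper bound in Theorem 2(a) follow from (3) and monotonicity in $v$.

## 4. A trap for a slightly faster man

**Proposition 9.** There is an absolute constant $c_0>0$ such that, if $\Lambda\ge100$ is an integer and $\varepsilon\le c_0\Lambda^{-10}$, then a $(153\Lambda^2,\,300\Lambda^{-\Lambda})$-trap exists for speed $1+\varepsilon$.

By Lemma 7, this gives $\alpha(1+\varepsilon)\ge\Lambda/4$. For small $\varepsilon$ take $\Lambda=\lfloor(c_0/\varepsilon)^{1/10}\rfloor$, and otherwise use $\alpha\ge1$. This completes Theorem 2(a).

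The idea is that a pack tries alternately to approach the man and to retreat from him. If he prevents both, his changes of direction let the lions correct their positions one at a time. If he permits either, the pack changes scale and leaves one lion stranded. The bookkeeping below ensures that the lions are never all stranded.

### Preliminaries

The lions will chase a substitute $\tilde m$ for the man. It starts at $m(0)$ and satisfies $\tilde m((j+1)/4)=m(j/4)$. On each interval $[j/4,(j+1)/4]$ it runs along two segments at speed exactly $1+\varepsilon$.

Then $|\tilde m-m|\le1$, and $\tilde m$ up to time $(j+1)/4$ is determined by $m$ up to time $j/4$. By induction on $j$, a rule for chasing $\tilde m$ can be played against any strategy of the man.

So we may assume that the man's velocity is $(1+\varepsilon)u(t)$, where $u$ is a piecewise constant unit vector known to the lions. It suffices to get within distance $2$ of such a man when he starts in $B(0,\Lambda^\Lambda/100)$. Rescaling then gives the trap.

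Take three unit vectors $e$ at mutual angles $120^\circ$. Start a team of $K=51\Lambda^2$ lions at each point $\Lambda^\Lambda e$. The teams act independently. We describe the one with $e=(1,0)$, and put $e^\perp=(0,1)$. **Positions are measured relative to the man, while velocities are absolute.**

An object with velocity $u$ drifts relative to the man at speed $\varepsilon$. For a vector $d$ with $|d|^2\le2$, to *slide along $d$* is to add $\frac12(-u\cdot d)_+\,d$ to this velocity. We call $\frac12(-u\cdot d)_+$ the *rate* of the slide. Since $|u+(-u\cdot d)_+d|\le1$, convexity shows that a lion can perform two slides at once.

For *levels* $k=1,\dots,\Lambda$, put
$$h=\frac1{100\Lambda},\quad a=\frac1{800K\Lambda^2},\quad r_k=h\Lambda^k,\quad D_k=\frac{4r_k}a=32K\Lambda^{k+1},\quad T_k=\frac{32D_k}a .$$
Since $KT_k/r_k=O(\Lambda^{10})$, we can choose $c_0$ so that
$$21KT_k\,\varepsilon\le r_k/4.\tag{4}$$

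A *station* is a pair $(k,b)$, where $k$ is a level, $b\in h\mathbb Z$ and $|b|\le1/4$. There are $\Lambda(50\Lambda+1)<K$ stations. At station $(k,b)$ we define:

- its direction $e_b=(1,b)$;
- its *box* $\{\xi e_b+\zeta e^\perp:0\le\xi\le D_k,\ |\zeta|\le r_k\}$;
- the *deviation* $y-b(x-\Lambda^{k-1})$ of a point $(x,y)$.

The team keeps track of a virtual point $F$, and of a *ghost* for each lion. All start at the team's starting point. Each lion always has the same velocity as its ghost, but ghosts and $F$ may also jump. The *offset* of a ghost is its position minus $F$.

Each station holds at most one *record* $(i,o)$, consisting of a lion $i$ and a vector $o$ in the station's box. Initially there are no records.

### The strategy

The team starts by entering level $\Lambda$. It plays until time $T=T_\Lambda$, or until it reaches level $0$. A visit to level $k\ge1$ proceeds as follows.

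**Entry.** All ghosts are at $F=(x,y)$, and $|x/\Lambda^k-1|\le1/50$. Choose $b\in h\mathbb Z$ nearest to $y/(x-\Lambda^{k-1})$; we check below that $|b|\le1/4$. The deviation of $F$ is then at most $r_k$ in absolute value. If station $(k,b)$ holds a record $(i,o)$, erase it and let ghost $i$ jump to $F+o$.

**Sweeps.** The team repeats the following sweep. Let $\zeta$ be minus the deviation of $F$ at its start. Serve the $K$ ghosts in turn, beginning with the one of nonzero offset, if there is one. All ghosts share the velocity of $F$, and the ghost being served performs one additional slide. Each service has two phases.

- *Inward phase, of duration $20T_k$.* The point $F$ slides along whichever of $-e_b\pm ae^\perp$ currently has the larger rate. The served ghost also slides along $e_b$, until its offset has the form $D_ke_b+\zeta'e^\perp$.
- *Outward phase, of duration $T_k$.* The point $F$ slides along whichever of $e_b\pm ae^\perp$ currently has the larger rate. The served ghost also slides along $-e_b+\frac{\zeta-\zeta'}{D_k}e^\perp$, until its offset is $\zeta e^\perp$.

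At the end of the sweep, $F$ jumps by $\zeta e^\perp$ and so rejoins the ghosts.

**Exit.** The sweeps are interrupted as soon as the first coordinate of $F$ reaches $\Lambda^{k-1}$ (a *down exit*) or $\Lambda^{k+1}$ (an *up exit*). If ghost $i$ is being served and has offset $o$, record $(i,o)$ at the station and let that ghost jump to $F$.

The team then *gathers* for time $r_k$. The ghosts served earlier in this sweep walk to $F$, while $F$ and the other ghosts have velocity zero. Finally, the team enters level $k-1$ or $k+1$, respectively.

### The strategy is well defined

*The served ghost finishes its slides.* In one phase, the slide of $F$ changes its first coordinate monotonically. That coordinate stays in $[\Lambda^{k-1},\Lambda^{k+1}]$, and the drift is at most $r_k/4$ by (4). Hence the rate $p$ of $F$ satisfies
$$\int_{\text{phase}}p\,dt\le2\Lambda^{k+1}.\tag{5}$$

Let $d$ be the direction of the served ghost's additional slide, and let $q=\frac12(-u\cdot d)_+$. Since $|\zeta-\zeta'|/D_k\le a/2$, in either phase the two directions available to $F$ are $-d+c_\pm e^\perp$, with $c_+\ge a/2$ and $c_-\le-a/2$. Therefore
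$$p+2q\ge\tfrac12\Bigl(|u\cdot d|+\tfrac a2|u\cdot e^\perp|\Bigr)\ge\frac a8 .$$
The last step uses $|u\cdot d|+2|u\cdot e^\perp|\ge1$.

In a complete phase, (5) now gives $\int q\,dt\ge(4D_k-2\Lambda^{k+1})/2\ge D_k$. So the ghost finishes its slide. Its offset stays in the box throughout, so new records are valid.

*The deviation stays small.* By (4) and (5), slides and drift change the deviation of $F$ during a sweep by at most
$$2K\cdot a\cdot2\Lambda^{k+1}+2\cdot r_k/4=r_k .$$
The final jump cancels the initial deviation. So every sweep has $|\zeta|\le r_k$, and the deviation is always at most $2r_k$ in absolute value. In particular, time $r_k$ suffices for gathering.

*The level stays at most $\Lambda$.* By (4), an up exit cannot occur in the first inward phase of a visit. So every visit ending in an up exit contains a complete inward phase. At level $\Lambda$ such a phase takes longer than $T$.

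*The entry conditions hold.* Gathering moves $F$ relative to the man by at most $2r_k=\Lambda^{k-1}/50$. This gives the required bound on $x$.

After a down exit and gathering, $|y|\le4r_k$. So the new slope has absolute value at most $0.04/0.97+h/2\le1/20$. The initial slope is also at most $1/20$ in absolute value. After an up exit, the new slope $b'$ satisfies
$$|b'|\le\frac{|b|\Lambda^{k+1}+4r_k}{\Lambda^{k+1}-2r_k-\Lambda^k}+\frac h2\le\Bigl(1+\frac{1.1}\Lambda\Bigr)|b|+h .$$
Thus an up exit multiplies $\max(|b|,1/20)$ by at most $1+1.3/\Lambda$. There are fewer than $\Lambda$ consecutive up exits, so always $|b|\le\exp(1.3)/20<1/4$.

Each completed visit takes time at least $r_1$, so there are only finitely many visits.

### Some team reaches level 0

Suppose our team has not reached level $0$ by time $T$. Call a time *forward* if $u\cdot e\ge1/2$.

At a forward time in an inward phase, $p\ge\frac12u\cdot e_b\ge1/8$. By (5), an inward phase at level $k$ contains at most $16\Lambda^{k+1}$ forward time. So a complete inward phase and the following outward phase together contain at most $2T_k$ forward time.

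The rest of a visit consists of at most one incomplete inward phase and one gathering. It contains at most $17\Lambda^{k+1}$ forward time.

Let $\nu_k$ count the complete inward phases at level $k$, with $\nu_0=0$. Then $\sum_k20T_k\nu_k\le T$. Level $k$ has at most $\nu_k$ up exits, at most $\nu_{k-1}+1$ down exits, and at most one unfinished visit. So the total forward time is at most
$$\sum_{k=1}^{\Lambda}\Bigl(2T_k\nu_k+17\Lambda^{k+1}(\nu_k+\nu_{k-1}+2)\Bigr)\le3\sum_kT_k\nu_k+35\Lambda^{\Lambda+1}<\frac T3 .$$
But every time is forward for at least one of the three teams. Hence some team reaches level $0$.

At that moment all its ghosts are at $F$, and $|F|\le2$. By the rules for jumps, each lion's position equals its ghost's position plus the sum of the vectors currently recorded in its name. There are fewer than $K$ records, so some lion has none. That lion is at $F$, which proves Proposition 9. ∎

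## 5. Large speeds

**Proposition 10.** There is an absolute constant $C_1$ with the following property. Let $L>C_1$ be an integer, let $v=2L$, and put $\beta=\log L/\log(L/C_1)$. Suppose $n$ lions start at distances $d_i$ from the man, and $\tau_0>0$ satisfies $\frac1n\sum_i1/d_i\le2/\tau_0$. Then he can stay within $4\tau_0$ of his starting point while keeping distance at least $\tau_0n^{-\beta}/L$ from every lion.

*Proof.* Rescale time so that the man has speed $2$ and the lions have speed $1/L$. Give each lion weight $1/n$. Define plans as in Section 2, but replace the speed condition by "speed at most $2-\lambda_P(t)$".

We refine a $(\tau,M)$-plan $P$ with $M/\tau\ge1/\tau_0$ to a $(\sigma,M')$-plan $Q$ with $|Q-P|\le3\tau$, where $\sigma=\tau/L$ and $M'=C_1M/L$. Define $G_j$ and $g_j$ as before, so that (1) holds. Put
$$U_j(x)=\sum_{i\in G_j}\frac{w_i}{|x-l_i(j\tau)|+\sigma}.$$
Writing $x=Q(j\tau)$ and $\lambda=\lambda_P(j\tau)$, we maintain
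$$|x-P(j\tau)|\le\lambda\tau/8,\qquad U_j(x)\le33M/\tau.\tag{6}$$
This holds for $j=0$ by hypothesis.

*The endpoint.* Let $\rho=g_j\tau/8$. For any point $p$, the mean of $1/|y-p|$ over a disc of radius $\rho$ is at most $2/\rho$. So some $y\in B(P((j+1)\tau),\rho)$ has $U_j(y)\le16M/\tau$. If $g_j=0$, take $y=P((j+1)\tau)$, and take $z=0$ below.

Arriving at $y$ at time $(j+1)\tau$ restores (6). The distance bound follows from (1). Each lion moves at most $\sigma$, so the terms from $G_j$ at most double. The lions of $G_{j+1}\setminus G_j$ are at least $\tau$ from $y$ and contribute at most $M/\tau$.

*The route.* Choose $z$ uniformly in $B(0,\rho)$, and let $\Gamma$ be the polygonal path $x,\ x+z,\ y+z,\ y$. Its length is at most
$$(2-\lambda)\tau+\lambda\tau/8+3\rho\le(2-\lambda/2)\tau .$$
The outer segments have uniformly random directions, and the middle one is a random translate of a fixed segment. So $\Gamma$ passes within $12\sigma$ of a given point $p$ with probability at most
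$$C\sigma\Bigl(\frac1{|x-p|+\sigma}+\frac1{|y-p|+\sigma}+\frac1\rho\Bigr).$$
Sum this over the positions of the lions of $G_j$ at time $j\tau$. The expected weight within $12\sigma$ of $\Gamma$ is at most $(33+16+8)CM/L$.

Take $C_1\ge\max(57C,150)$, and fix $z$ for which that weight is at most $M'$. Lions move at most $\sigma$ during the interval, and those outside $G_j$ stay more than $11\sigma$ from $\Gamma$. So every point of $\Gamma$ has load at most $1$ throughout the interval.

*The timing.* In each step of duration $\sigma$, advance along $\Gamma$ by arclength $(2-\lambda_Q(t))\sigma\ge\sigma$, moving along the chord and stopping on arrival at $y$.

Each of the three segments meets a disc of radius $12\sigma$ in length at most $24\sigma$. So each lion is counted in at most $75$ loads before arrival. The total arclength lost to loads is therefore at most $75\sigma g_jM/M'\le\lambda\tau/2$. Hence the man reaches $y$ in time, which completes the refinement.

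Standing still is a $(\tau_0,1)$-plan. Repeated refinement gives plans with $\tau_k=\tau_0L^{-k}$ and $M_k=(C_1/L)^k$, all staying within $4\tau_0$ of the start. Use the first with $M_k<1/n$. As in Section 2, it keeps distance at least $8\tau_k\ge\tau_0n^{-\beta}/L$. ∎

*Proof of Theorem 2(b).* For large $v$, take $\tau_0=1$ and $L=\lfloor v/2\rfloor$. Then $\alpha(v)\le\beta=1+O(1/\log v)$. For bounded $v\ge2$, use $\alpha(v)\le\alpha(2)<\infty$. ∎

*Proof of Corollary 3.* By enlarging $C$, we may assume that $R$ is large. Put $L=\lfloor R/8\rfloor$, $v=2L$ and $\tau_0=N/20$. Suppose there are $n\le(N/(200L))^{1/\beta}$ cops. Let each round last two time units, and interpolate the cops' moves linearly to obtain lion paths.

By averaging, some point within $\tau_0$ of the centre of the grid satisfies the hypothesis of Proposition 10. A man starting there stays within $N/4$ of the centre and at least $10$ from every lion.

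After each move of the cops, the robber computes the man's path for that round. He samples it at time intervals $1/v$ and rounds the samples to grid points. Consecutive points are joined by at most two horizontal or vertical edges, so he uses at most $4v\le R$ edges per round.

Every vertex he visits is within $2$ of a sampled position of the man. The cops' positions in this round and the next are within $3$ of the corresponding lions' positions at that sample time. So he is never caught. Finally, $1/\beta=1-O(1/\log R)$. ∎

## 6. The lions can win too

We use the prediction method of Hardin and Taylor [6].

*Proof of Proposition 4.* Well-order the set of all paths of the man. For $t>0$, let $g(m,t)$ be the least path that agrees with $m$ on $[0,t]$. This is nondecreasing in $t$. Its least value $g^*$ is attained at some $t_0>0$. Hence $g(m,t)=g^*$ for all $t\le t_0$, and $g^*$ agrees with $m$ on $[0,t_0]$.

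Choose disjoint sets of lions $E_1,E_2,\dots$, each with dense starting points. To do so, enumerate the pairs consisting of an index $k$ and a rational open disc, and pick an unused lion in that disc for each pair.

The lions of $E_k$ stand still until time $1/k$. They then compute the point $p_k=g(m,1/k)(2/k)$. The first of them within distance $1/k$ of $p_k$ runs there and waits. All other lions stand still.

This is a strategy, since it uses only the past. Whenever $2/k\le t_0$, we have $p_k=m(2/k)$, so the man is caught. ∎

This does not contradict Theorem 1. As explained in [3], two strategies need not admit a play consistent with both.
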